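\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Leg}{\mathcal{L}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\q}{\mathbf{q}}

\title{Legal Assignments via deletion of edges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of assignments of students to schools is \emph{legal} if it consists exactly of the assignments that none of its members blocks. Building on work of Morrill, Faenza and Zhang proved that every instance has a unique legal set, and that this set is the set of stable assignments of a subinstance. We give a short proof of this theorem from first principles. We show that if some edge lies in no stable assignment, then some edge lies only in assignments that are blocked by stable ones. Deleting an edge of the latter kind does not change the legal sets, and the theorem follows by induction. The argument uses only substitutability and the law of aggregate demand, so it covers many-to-many markets with such choice functions on both sides. It also recovers the computation of the subinstance in linear time.
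\end{abstract}

\section{Introduction}

In the model of Gale and Shapley~\cite{GS}, an assignment of students to schools is ruled out as soon as one student and one school would rather be matched to each other. This requirement can be costly for students, and the school choice literature has proposed several ways to weaken it. This paper concerns one of them, due to Morrill~\cite{Morr}.

\smallskip\noindent\textbf{Legal Assignments.} Morrill counts a blocking pair as an objection only if the pair is matched in some assignment that is itself admissible. Say that an assignment \emph{blocks} another if it contains a blocking pair for it. A set $\Leg$ of assignments is then \emph{legal} if no member of $\Leg$ blocks another, and every assignment outside $\Leg$ is blocked by a member. Since the definition refers to $\Leg$ itself, neither existence nor uniqueness is evident. Both hold~\cite{Morr,EM}, and Faenza and Zhang~\cite{FZ} showed that the legal set is the set of stable assignments of the instance obtained by deleting suitable edges.

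\begin{example}\label{ex:intro}
Consider three students and two schools, each school having one seat.
$$\begin{array}{llcll}
a_1: & b_1>b_2 & \qquad\qquad & b_1: & a_2>a_3>a_1\\
a_2: & b_2>b_1 & & b_2: & a_1>a_2\\
a_3: & b_1 & & &
\end{array}$$
The only stable assignment is $S=\{a_1b_2,a_2b_1\}$. An assignment containing $a_3b_1$ leaves $a_1$ or $a_2$ unassigned, and so it is blocked by $S$. Once $a_3b_1$ is deleted, $N=\{a_1b_1,a_2b_2\}$ becomes stable, and every remaining edge lies in a stable assignment. The legal set is $\{S,N\}$.\hfill$\diamondsuit$
\end{example}

\subsection{Our Contribution}

Our main contribution is a short proof of the structure theorem of Faenza and Zhang~\cite[Theorem~3.1]{FZ}, including existence and uniqueness. We show in Section~\ref{sec:main} that every instance behaves like Example~\ref{ex:intro}. Either all edges lie in stable assignments, and then the stable assignments form the only legal set, or there is an edge, like $a_3b_1$, that lies only in assignments blocked by stable ones. Such an edge can be deleted without changing the legal sets. One induction therefore gives all parts of the theorem. The edge to delete is found by a counting argument and an extremal choice. No outside result is used: we need neither the lattice of stable assignments, nor optimality properties of Gale-Shapley's algorithm, nor the fact that rotations generate all stable assignments.

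The proof treats students and schools symmetrically and uses only two properties of their preferences. Hence it also gives the extension in~\cite[Appendix~B]{FZ}, where schools have substitutable choice functions that obey the law of aggregate demand, and it allows such functions on both sides of the market. We have not found this last case in the literature.

As a by-product, Section~\ref{sec:algo} rederives the linear-time computation of the subinstance~\cite[Theorem~6.2]{FZ}. The results of~\cite{FZ} on EADAM with consent and on Latin marriages are not considered here.

\subsection{Literature Review}

Legal sets are the stable sets of von Neumann and Morgenstern for the blocking relation. In the one-to-one case, Ehlers~\cite{E} studied their structure, and Wako~\cite{W} proved existence and uniqueness with an algorithm that repeatedly shortens preference lists. Recently, Lucero Quevedo, Manasero, Neme, and Oviedo~\cite{LMNO} gave another one-to-one proof, which combines the reduction of Irving and Leather~\cite{IL} with Kesten's EADAM~\cite{K}. Existence and uniqueness are due to Morrill~\cite{Morr} for schools with quotas, and to Ehlers and Morrill~\cite{EM} for schools with choice functions.

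The closest work is~\cite{FZ}, which contains two proofs. The first is brief, but takes existence and uniqueness from~\cite{Morr}. The second, in Appendix~A there, iterates an operator of Morrill's to a fixed point, and compares assignments by splitting schools into seats. It then distinguishes edges above, between, and below the two extreme stable assignments. Two of these cases analyze executions of Gale-Shapley's algorithm, and the third rests on the structure theory of rotations. Uniqueness needs a further argument. Our Lemma~\ref{lem:doomed} replaces the three cases, and our Lemma~\ref{lem:delete} replaces the fixed point and the uniqueness argument.

Several of our ingredients are borrowed. Deleting edges one at a time, and deleting an edge that leads to a dead end in the search for a rotation, appear in~\cite[Lemmas~3.4 and~5.1]{FZ}; see also~\cite{W}. In~\cite{FZ} these deletions are justified by the uniqueness theorem and the structure theorem, whereas here they are used to prove those theorems. The description of stability by two choice functions and a pair of sets is Fleiner's~\cite{F}; see also~\cite{HM}. The count in Lemma~\ref{lem:exchange} is the standard one behind the lattice and equal-size properties of stable assignments~\cite{Alkan,F}. Comparisons of this kind between assignments that do not block each other are also used in~\cite{EM,FZ}. Finally, Lemma~\ref{lem:rotate} is the elimination of a rotation~\cite{IL}. Versions for choice functions appear in~\cite{FZ2,Kar}, and our exchanges correspond to the tandems of Karzanov~\cite{Kar}.

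\section{Basics}\label{sec:basics}

We write $Z+e$ for $Z\cup\{e\}$ and $Z-e$ for $Z\setminus\{e\}$. Everything in this section is standard, and the proofs are included for completeness.

\subsection{The Stable Assignment Problem}

An \emph{instance} $(G,<,\q)$ consists of a finite bipartite graph $G=(A\cup B,E)$ on students $A$ and schools $B$, a strict order $>_v$ on the neighbors of each vertex $v$, and a quota $q_b$ for each school $b$. An \emph{assignment} is a set $M\subseteq E$ with at most one edge at each student and at most $q_b$ edges at each school $b$. An edge $ab\notin M$ \emph{blocks} $M$ if two conditions hold: $a$ is unassigned or prefers $b$ to his school, and $b$ has a free seat or prefers $a$ to one of its students.

\subsection{From Preference Lists to Choice Functions}

For $Z\subseteq E$, let $C_A(Z)$ consist of the best edge of $Z$ at each student. Let $C_B(Z)$ consist of the $q_b$ best edges of $Z$ at each school $b$, or all of them if there are fewer. We say that the edges of $C(Z)$ are \emph{chosen} from $Z$ and those of $Z\setminus C(Z)$ are \emph{rejected}. Both functions satisfy $C(Z)\subseteq Z$ and, whenever $Z\subseteq Z'$,
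\begin{itemize}
\item[(P1)] $C(Z')\cap Z\subseteq C(Z)$ \quad (\emph{substitutability});
\item[(P2)] $|C(Z)|\le |C(Z')|$ \quad (\emph{law of aggregate demand}).
\end{itemize}
Thus a chosen edge stays chosen in smaller sets containing it, and a rejected edge stays rejected in larger sets. Together, (P1) and (P2) give
\begin{itemize}
\item[(P3)] if $C(Z')\subseteq Z\subseteq Z'$, then $C(Z)=C(Z')$.
\end{itemize}

We use nothing else about preferences. So, let a \emph{market} be any finite set $E$ of \emph{edges} with two such functions $C_A$ and $C_B$. A set $M\subseteq E$ is an \emph{assignment} if $C_A(M)=C_B(M)=M$, and an edge $e\notin M$ \emph{blocks} $M$ if $e\in C_A(M+e)\cap C_B(M+e)$. For an instance $(G,<,\q)$, these are the notions defined above. The model of~\cite{EM} and many-to-many models are obtained by letting each agent apply its own choice function to its incident edges.

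An assignment \emph{blocks} $M$ if one of its edges does. An assignment is \emph{stable} if no edge blocks it, and an edge is \emph{stable} if it lies in a stable assignment. A set $\Leg$ of assignments is \emph{legal} if, for every assignment $M$,
\begin{equation}\label{eq:legal}
M\in\Leg \iff \text{no member of $\Leg$ blocks $M$.}
\end{equation}
In particular, a legal set contains all stable assignments.

Each $F\subseteq E$ is a market under the restrictions of $C_A$ and $C_B$, and $\St(F)$ denotes its set of stable assignments. For an instance, this restriction amounts to deleting the edges outside $F$. Whether $e$ blocks $M$ is the same in all markets $F\supseteq M+e$.

\subsection{Certificates of Stability}

A pair $(X,Y)$ is a \emph{certificate} for $M$ in the market $E$ if
$$X\cup Y=E\qquad\text{and}\qquad X\cap Y=C_A(X)=C_B(Y)=M.$$
It records, for each edge outside $M$, one side that rejects the edge.

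\begin{lemma}\label{lem:cert}
A set $M\subseteq E$ is a stable assignment if and only if it has a certificate.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a certificate for $M$. By (P3), $C_A(M+e)=M$ for all $e\in X$, $C_B(M+e)=M$ for all $e\in Y$, and $C_A(M)=C_B(M)=M$. So $M$ is a stable assignment.

Conversely, let $M$ be stable. Put the edges of $M$ in both $X$ and $Y$. Put each other edge $e$ in $X$ if $C_A$ rejects it from $M+e$, and otherwise in $Y$; in the latter case $C_B$ rejects it from $M+e$. By (P1), $C_A(X)$ and $C_B(Y)$ are subsets of $M$, and by (P2) they have size at least $|M|$.
\end{proof}

\begin{lemma}\label{lem:exists}
Every market has a stable assignment.
\end{lemma}

\begin{proof}
For $X\subseteq E$, let $Y_X:=(E\setminus X)\cup C_A(X)$. Take $X$ minimal with $C_B(Y_X)\subseteq X$, a property that $E$ has. Then $C_B(Y_X)\subseteq X\cap Y_X=C_A(X)$. Suppose there is $f\in C_A(X)\setminus C_B(Y_X)$. By (P1), $Y_{X-f}\supseteq Y_X$. As $C_B$ rejects all of $(E\setminus X)+f$ from $Y_X$, it does so from $Y_{X-f}$. Hence $C_B(Y_{X-f})\subseteq X-f$, against minimality. So $(X,Y_X)$ is a certificate.
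\end{proof}

\section{Deleting Edges until All of Them are Stable}\label{sec:main}

In this section we prove the following.

\begin{theorem}\label{thm:main}
Every market has a unique legal set $\Leg$, and $\Leg=\St(E_L)$ for $E_L:=\bigcup\{M:M\in\Leg\}$. In particular, every instance $(G,<,\q)$ has a unique legal set $\Leg$. It is the set $\St(G_L,<,\q)$ of stable assignments of the subgraph $G_L:=(A\cup B,E_L)$, and
$$E(G_L)=\bigcup\{M:M\in\St(G_L,<,\q)\}=\bigcup\{M:M\in\Leg\}.$$
\end{theorem}

Let $(X,Y)$ be a certificate for a stable assignment $S$. For $e,e'\in X\setminus S$, we call $e'$ the \emph{successor} of $e$, and write $e\to e'$, if there is $f\in S$ with
\begin{equation}\label{eq:succ}
C_B(Y+e)=S+e-f\qquad\text{and}\qquad C_A(X-f)=S-f+e'.
\end{equation}
In words, the schools accept $e$ in exchange for $f$, and the students replace $f$ by $e'$. Note that $e$ determines $f$, and $f$ determines $e'$. The next lemma is the core of the proof.

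\begin{lemma}\label{lem:exchange}
If $e\in X\setminus S$ lies in an assignment $N$ that $S$ does not block, then $e$ has a successor.
\end{lemma}

\begin{proof}
The assignment $N$ is stable in the market $S\cup N$. Let $(X_N,Y_N)$ be a certificate for it in that market, and set
$$J:=X\cap X_N,\qquad K:=Y\cap Y_N.$$
These are subsets of $S\cup N$. An edge of $S\cap N$ lies in both, and any other edge of $S\cup N$ lies in exactly one. Hence $|J|+|K|=|S|+|N|$.

By (P1), an edge of $C_B(Y\cup Y_N)$ is in $S$ if it is in $Y$, and is in $N$ if it is in $Y_N$. So it lies in $S\cup N$, and in both $X$ and $X_N$. Thus $C_B(Y\cup Y_N)\subseteq J$, and symmetrically $C_A(X\cup X_N)\subseteq K$. By (P2), both chosen sets have size at least $\max\{|S|,|N|\}$. Comparing with $|J|+|K|$ gives
$$C_B(Y\cup Y_N)=J\qquad\text{and}\qquad |J|=|S|.$$

Since $e\in X\cap N$, we have $e\in J$ and $Y\subseteq Y+e\subseteq Y\cup Y_N$. Therefore $e\in C_B(Y+e)\subseteq S+e$ by (P1), and $|C_B(Y+e)|=|S|$ by (P2). So $C_B(Y+e)=S+e-f$ for some $f\in S$. Being rejected from $Y+e$, the edge $f$ is rejected from $Y\cup Y_N$, and hence $J\subseteq X-f$.

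Each edge of $J$ lies in $S=C_A(X)$ or in $N=C_A(X_N)$, so $C_A(J)=J$ by (P1). Applying (P2) to $J\subseteq X-f\subseteq X$ gives $|C_A(X-f)|=|S|$. As $C_A(X-f)$ contains $S-f$ by (P1), it equals $S-f+e'$ for some $e'\in X\setminus S$.
\end{proof}

The exchanges along a cycle of successors can be made simultaneously.

\begin{lemma}\label{lem:rotate}
Let $e_1\to\dots\to e_k\to e_1$, where $k\ge1$ and the $e_i$ are distinct, and let $f_i\in S$ be the edge that~\eqref{eq:succ} associates with $e_i$. Then
$$X':=X\setminus\{f_1,\dots,f_k\},\qquad Y':=Y\cup\{e_1,\dots,e_k\}$$
form a certificate for $S':=(S\setminus\{f_1,\dots,f_k\})\cup\{e_1,\dots,e_k\}$, and $|S'|=|S|$.
\end{lemma}

\begin{proof}
Clearly $X'\cup Y'=E$ and $X'\cap Y'=S'$. The $f_i$ are distinct, because $f_i$ determines $e_{i+1}$ (indices are modulo $k$). So $|S'|=|S|$. Every edge of $S'$ is chosen by $C_A$ from $X$ or from some $X-f_i$. Every edge of $Y'\setminus S'$ is rejected by $C_B$ from $Y$ or from some $Y+e_i$. By (P1), $C_B(Y')\subseteq S'\subseteq C_A(X')$. By (P2), $|C_A(X')|\le|S|\le|C_B(Y')|$, so both inclusions are equalities.
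\end{proof}

Call an edge \emph{doomed} if every assignment containing it is blocked by a stable assignment. A doomed edge is not stable. The converse fails, as the edge $a_1b_1$ of Example~\ref{ex:intro} shows, but the following holds.

\begin{lemma}\label{lem:doomed}
If some edge is not stable, then some edge is doomed.
\end{lemma}

\begin{proof}
Let $e_0$ be an edge that is not stable. By Lemmas~\ref{lem:cert} and~\ref{lem:exists} there is a certificate $(X,Y)$. Exchanging the roles of $A$ and $B$ if necessary, assume that $e_0\in X$. Among the certificates with $e_0\in X$, take one with $X$ minimal, and let $S:=X\cap Y$. Then $e_0\in X\setminus S$, because $S$ is stable.

Suppose that no edge is doomed. By Lemma~\ref{lem:exchange}, every edge of the nonempty set $X\setminus S$ has a successor, so there is a cycle of successors. Lemma~\ref{lem:rotate} then gives a certificate $(X',Y')$ in which $X'$ arises from $X$ by removing a nonempty subset of $S$. So $e_0\in X'\subsetneq X$, a contradiction.
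\end{proof}

\begin{lemma}\label{lem:delete}
If $e$ is doomed, then the markets $E$ and $E-e$ have the same legal sets.
\end{lemma}

\begin{proof}
Since $e$ is not stable, $\St(E)\subseteq\St(E-e)$. Let $\Leg$ be a legal set of either market. Then $\Leg\supseteq\St(E)$, so every assignment containing $e$ is blocked by a member of $\Leg$. No such assignment is in $\Leg$: this follows from~\eqref{eq:legal} if $\Leg$ is legal in $E$, and is trivial if $\Leg$ is legal in $E-e$. Thus~\eqref{eq:legal} holds for the assignments containing $e$. For all other assignments, \eqref{eq:legal} is the same condition in the two markets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|E|$. If some edge is not stable, Lemma~\ref{lem:doomed} gives a doomed edge $e$. By Lemma~\ref{lem:delete}, the statement for $E$ follows from the statement for $E-e$.

Otherwise all edges are stable, so every assignment outside $\St(E)$ is blocked by a member of $\St(E)$. Hence $\St(E)$ is legal. Any legal set contains $\St(E)$, and by~\eqref{eq:legal} it then contains nothing else. Finally, $E_L=E$, so $\Leg=\St(E_L)$.
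\end{proof}

\section{Computing $G_L$ in Linear Time}\label{sec:algo}

The proof above translates into an algorithm. For instances with quotas, it is essentially the rotate-remove procedure of~\cite{FZ}, with the same path-following implementation. As usual, we assume that an agent can compare two of its edges in constant time. The only outside fact we use is that Gale-Shapley's algorithm finds a stable assignment of $(G,<,\q)$ in time $O(|E|)$; see, e.g.,~\cite{Manlove}.

\begin{theorem}\label{thm:algo}
In any market, $E_L$ can be found with $O(|E|)$ evaluations of $C_A$ and $C_B$. For an instance $(G,<,\q)$, it can be found in time $O(|E|)$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:exists}, read as removing one edge at a time from $X=E$, finds a stable assignment $S$ and a certificate $(X,Y)$ with $O(|E|)$ evaluations. We show how to decide which edges of $X$ are in $E_L$. A second run from the same certificate, with the two sides exchanged, decides the edges of $Y$.

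Keep a path $e_1\to\dots\to e_t$ of distinct edges of $X\setminus S$, restarting from any edge of $X\setminus S$ when the path is empty. While $X\ne S$, do the following.
\begin{itemize}
\item[(i)] If $e_t$ has no successor, delete it from the market, from $X$, and from the path.
\item[(ii)] If its successor is not on the path, append the successor.
\item[(iii)] If its successor is $e_j$, replace $X,Y,S$ by the sets $X',Y',S'$ of Lemma~\ref{lem:rotate} for the cycle $e_j,\dots,e_t$, and remove this cycle from the path.
\end{itemize}

In case (i), $(X-e_t,Y)$ is a certificate for $S$ by (P3), and (P3) also shows that the arcs of the remaining path persist. In case (iii), consider an arc $e_i\to e_{i+1}$ with $i+1<j$, and its edge $f_i$ from~\eqref{eq:succ}. As $f_i$ determines $e_{i+1}$, which is not on the cycle, we have $f_i\in S'$. By (P1),
$$C_B(Y'+e_i)\subseteq S'+e_i-f_i\qquad\text{and}\qquad C_A(X'-f_i)\supseteq S'-f_i+e_{i+1}.$$
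By (P2) these are equalities, so this arc persists too.

An edge deleted in case (i) is doomed in the current market by Lemma~\ref{lem:exchange}. By Lemma~\ref{lem:delete}, the legal set never changes, so deleted edges are not in $E_L$. Each $S$ is stable in the current market and hence belongs to $\Leg$. Therefore an edge of the initial $X$ is in $E_L$ if and only if it is never deleted. An edge that leaves the path leaves $X\setminus S$ for good. So there are at most $2|E|$ steps, each with at most two evaluations.

For an instance $(G,<,\q)$, obtain $S$ by Gale-Shapley's algorithm and $(X,Y)$ as in Lemma~\ref{lem:cert}. Give each student quota $1$, so that the two runs are symmetric. In the first run, $e=ab$ has a successor exactly when $b$ has $q_b$ edges in $S$, $b$ prefers $e$ to the worst such edge $f$, and the other endpoint of $f$ has an edge in $X\setminus S$. The successor is then that endpoint's best edge in $X\setminus S$. Each agent of $A$ keeps its edges of $X\setminus S$ in a sorted doubly linked list, and these lists only shrink. Each agent of $B$ keeps a pointer to its worst edge of $S$, and these pointers only move toward better edges. So each successor is found in constant time, and all updates take time $O(|E|)$ in total.
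\end{proof}

\end{document}
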